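# Statistical Inference and A/B Testing in Paced Auctions with Arbitrarily Many Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for first-price pacing equilibrium (FPPE) and linear Fisher markets (LFM) when the number of buyers is unrestricted. Existing distribution theory fixes the buyers, draws i.i.d. items, and assumes a twice differentiable limit market. We assume only that items are independent and that no single item dominates. Our main result determines all possible limit laws of revenue. After centering and division by the root sum of squared prices, they are exactly the centered, nondecreasing, 1-Lipschitz functions of a standard normal variable. Revenue therefore need not be asymptotically normal. Nevertheless, the usual 95% interval, computed from uncentered prices alone, covers expected revenue with asymptotic probability at least 94.999%, uniformly over markets. The same holds in budget-split A/B tests on an arbitrary sequence of items, and it fails for second-price auctions. We also determine how well the limit market can be estimated from $t$ items and $n$ buyers. Up to a factor $n^{o(1)}$, the minimax error per item is $\sqrt{n/t}$ for revenue and $t^{-1/2}+n/t$ for welfare.

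## 1. Introduction

An advertising platform records a price for every impression it sells, and it would like to treat these prices as independent observations. Budgets stand in the way. When one impression is sold, its buyer has less to spend on the others, its bids are paced down, and the change spreads to its competitors.

Liao and Kroer (2024a) developed a statistical theory that accounts for this interference. They view the observed equilibrium as a sample from a limit market and prove central limit theorems through the Eisenberg–Gale (EG) convex program. Their theorem for revenue holds the buyers fixed and requires i.i.d. items, a twice differentiable limit objective, and strict complementary slackness. On a large platform these conditions are hard to defend. Many advertisers buy only a few impressions, bids are tied, and traffic changes over the day. Liao and Kroer list nonstationarity, degenerate buyers and second-price auctions as open problems. They also ask whether a future finite market can be predicted without passing through the limit market.

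We show that inference on revenue needs none of these conditions. The reason is a conservation law: deleting an item can only raise the other prices, and their total rise is at most the price of the deleted item. This is too weak to imply a central limit theorem. It does imply a Gaussian isoperimetric inequality, and that is enough for confidence intervals.

### 1.1 Contributions

**The limit laws of revenue.** Theorem 1 characterizes the limit laws of standardized revenue over all sequences of markets. It allows more buyers than items, arbitrary ties and budgets, and a different distribution for every item.

**An interval that is valid in every market.** Theorem 2 gives the exact worst-case coverage of the interval $R\pm c(\sum_j p_j^2)^{1/2}$, where $R$ is revenue and the $p_j$ are prices. The interval needs no valuations, Hessian, resampling or tuning parameter. It extends to prediction and to A/B tests (Corollary 1 and Theorem 6). Its target is the expected revenue of the finite market, and it can be conservative.

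**The reach of the limit market.** Theorem 3 shows that welfare has bias of order at most $n$, with no smoothness assumption. Theorem 4 derives asymptotically exact intervals for welfare and for revenue averaged over a narrow range of budgets. Theorem 5 gives nearly matching minimax lower bounds. In particular, limit revenue cannot be estimated at the parametric rate once $n$ grows polynomially in $t$, so the change of target in Theorem 2 is necessary.

### 1.2 Related Works

**Inference in market equilibrium.** The closest work is Liao and Kroer (2024a), which builds on the limit markets of Gao and Kroer (2023). Liao and Kroer (2024b) allow degenerate buyers and develop bootstrap methods, still with fixed buyers and a twice differentiable objective. Liao et al. (2024) study interference between submarkets.

**A/B testing in marketplaces.** The budget-split design is due to Liu et al. (2021). Johari et al. (2024) show that a naive $t$-test controls false positives in a Markovian inventory model, for treatments whose null hypothesis is an A/A test in one shared market. Our arms clear separately, so prices depend on the assignment even in an A/A test. Park and Wager (2026) derive conservative variance estimators under interference from Poincaré inequalities. A variance bound does not by itself justify normal critical values, and our main theorem supplies this step for FPPE.

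**Pacing equilibrium.** Conitzer et al. (2022a) introduced FPPE and proved that revenue is monotone in the set of items. Afiouni and Kroer (2026) study pacing in more general mechanisms. Conitzer et al. (2022b) treat second-price auctions.

**Probabilistic tools.** Lipschitz functions of Gaussian vectors are distributed as Lipschitz functions of one Gaussian variable, by the isoperimetric theorem of Sudakov and Tsirelson (1974) and Borell (1975). Our Lemma 2 adapts the functional inequality and tensorization argument of Bobkov (1997); see also Bobkov and Götze (1999). Theorem 3 uses leave-one-out stability (Shalev-Shwartz et al. 2010, Liu and Tong 2024) and the Efron–Stein linearization of del Barrio and Loubes (2019). Theorem 5 uses moment matching (Lepski et al. 1999, Cai and Low 2011). For unaveraged revenue its hard instances amount to estimating an $L_1$ distance, for which Jiao et al. (2018) give sharper bounds.

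### 1.3 Notations

Throughout, $Z$ is standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. We index buyers by $i$ and items by $j,k$. Inequalities between vectors are coordinatewise. Limits are taken along sequences of markets in which every primitive may vary.

## 2. First-Price Pacing Equilibrium

There are $n$ buyers with budgets $b_i>0$ and $t$ items of unit supply. Item $j$ is described by its value vector $v^j\in[0,\bar v]^n$. The zero vector represents an absent item. We work with totals; dividing budgets and revenue by $t$ gives the normalization of Liao and Kroer (2024a).

**Definition 1 (FPPE).** An FPPE consists of multipliers $\beta\in(0,1]^n$, prices $p_j=\max_i\beta_iv_i^j$ and payments $m_{ij}\ge0$ such that:

1. $\sum_i m_{ij}=p_j$, and $m_{ij}>0$ only if $\beta_iv_i^j=p_j$.
2. $\sum_j m_{ij}\le b_i$, with equality if $\beta_i<1$.

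An FPPE exists, and its multipliers are the unique minimizer over $(0,1]^n$ of the EG objective (Cole et al. 2017, Conitzer et al. 2022a)
$$H(\beta)=\sum_j\max_i\beta_iv_i^j-\sum_ib_i\log\beta_i .$$
*Revenue* is $R=\sum_jp_j$. We call $V=\min H=R+\sum_ib_i\log(1/\beta_i)$ *welfare*. An LFM solves the same program without the bound $\beta\le1$, and its optimal value is the log Nash social welfare up to a constant.

**Assumption 1 (IND).** The vectors $v^1,\dots,v^t$ are independent.

The following deterministic lemma is the basis of all our upper bounds.

**Lemma 1 (Deleting an item).** *Let primes denote the equilibrium after $v^k$ is replaced by $0$, and let $\ell_k=\sum_im_{ik}/b_i$. Then $\sum_k\ell_k\le n$, and*

1. $(1-\ell_k)\beta'\le\beta\le\beta'$;
2. $0\le R-R'\le p_k$ *and* $\sum_{j\ne k}|p'_j-p_j|\le p_k$.

*Proof in Appendix A.1.*

## 3. Statistical Results for Finite Markets

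### 3.1 The Limit Laws of Revenue

Define
$$\hat s^2=\sum_jp_j^2,\qquad s^2=\mathbb E\hat s^2 .$$
Let $\mathcal L$ be the set of nondecreasing 1-Lipschitz functions $T:\mathbb R\to\mathbb R$ with $\mathbb ET(Z)=0$.

**Theorem 1 (Limit laws).** *Consider any sequence of markets satisfying IND and $\bar v/s\to0$.*

1. *We have $\hat s/s\to1$ in probability. The sequence $(R-\mathbb ER)/\hat s$ is tight, and every weak limit point is the law of $T(Z)$ for some $T\in\mathcal L$.*
2. *Conversely, for every $T\in\mathcal L$ there is such a sequence, with i.i.d. items, along which $(R-\mathbb ER)/\hat s$ converges in law to $T(Z)$.*

*Proof in Appendix B.1.*

The condition $\bar v/s\to0$ is the usual negligibility condition for bounded summands, and it does not involve $n$. Since $s\ge\mathbb ER/\sqrt t$, it holds whenever expected revenue is much larger than $\bar v\sqrt t$. Because the sequence is arbitrary, the conclusion is uniform over markets.

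### 3.2 Inference

For $c\ge1$, let $z_c$ be the unique solution of $z+\mathbb E(Z-z)_+=c$, and put
$$\alpha(c)=\bar\Phi(z_c)+\bar\Phi(2c-z_c).$$

**Theorem 2 (Worst-case coverage).** *Under the conditions of Theorem 1,*
$$\limsup\ \mathbb P\big(|R-\mathbb ER|>c\,\hat s\big)\le\alpha(c),$$
*and some sequence of markets attains equality. Proof in Appendix B.2.*

For $c=1.96$ we have $z_c\approx1.9503$ and $\alpha(c)<0.05001$. So the worst interference that budgets can produce costs less than $0.001$ percentage points of coverage.

**Corollary 1 (Prediction).** *Let $R^{\rm new}$ be the revenue of an independent market with the same primitives. Under the conditions of Theorem 1, $\limsup\mathbb P(|R^{\rm new}-R|>c\sqrt2\,\hat s)\le\alpha(c)$. Proof in Appendix B.3.*

The prices in $\hat s$ must not be centered. Suppose each item is, with equal probability, worth $1$ to a buyer with budget $t$ or worth $2$ to a buyer with budget $t/2$, and worth nothing to the other buyer. All prices are then $1+O_p(t^{-1/2})$, so their centered sum of squares is $O_p(1)$. Revenue, however, fluctuates on the scale $\sqrt t/2$. Thus the centered estimator, which Liao and Kroer (2024a) use as a baseline, can have coverage tending to zero.

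### 3.3 Second-Price Auctions

Theorem 2 has no assumption-free analogue when winners pay the second-highest bid. Take $t$ odd and two buyers with budgets $t/2$ and $3t$. Items have values $(2,1)$ with probability $1/2+u/\sqrt t$ and values $(2,3)$ otherwise. Let $N$ count the first type.

Buyer 2 is never paced. The equilibrium conditions force $\beta_1=1$ if $N<t/2$ and $\beta_1=1/2$ if $N>t/2$. Hence
$$R=t+(t-N)\mathbf 1\{N<t/2\},\qquad \mathbb ER/t\to1+\bar\Phi(2u)/2 .$$
For a small fixed $u>0$, the data laws at $u$ and at $0$ are within total variation distance $1/2$, while expected revenues differ by order $t$. An interval with 95% coverage at both contains both targets with probability at least $0.4$ at $u=0$. Its length is then of order $t$, even if it uses all valuations.

## 4. Statistical Results for the Limit Market

The *limit market* has objective $H^*=\mathbb EH$ and multipliers $\beta^*=\arg\min_{(0,1]^n}H^*$. Put
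$$p_j^*=\max_i\beta_i^*v_i^j,\qquad R^*=\sum_j\mathbb Ep_j^*,\qquad V^*=H^*(\beta^*).$$
For i.i.d. items this is the limit market of Liao and Kroer (2024a).

### 4.1 Basic Convergence Properties

**Theorem 3 (Linearization).** *Under IND,*
$$V-V^*=\sum_j(p_j^*-\mathbb Ep_j^*)-\Gamma,$$
*where $\Gamma\ge0$, $\mathbb E\Gamma\le n\bar v$ and $\operatorname{Var}\Gamma\le8n\bar v^2$. Moreover,*
$$\mathbb E\sum_j(p_j-p_j^*)^2\le3n\bar v^2 .$$
*Proof in Appendix C.1.*

These bounds do not depend on the budgets, and they imply that revenue per item has error $O(\bar v\sqrt{n/t})$. For values of order one and budgets summing to one, the corresponding bound of Liao and Kroer (2024a) is of order at least $n^{5/2}/\sqrt t$.

### 4.2 Asymptotic Normality and Variance Estimation

A small amount of averaging makes revenue asymptotically normal. Let $R^\lambda$ be the revenue under budgets $b/\lambda$. For $0<\epsilon<1$, define *windowed revenue*
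$$R_\epsilon=\frac1{2\epsilon}\int_{1-\epsilon}^{1+\epsilon}R^\lambda\,d\lambda,$$
and set $R_0=R$. This is the mean revenue under a common budget shock of relative size about $\epsilon$. Let $p_j^\pm$ be the prices under budgets $b/(1\pm\epsilon)$. We treat two statistics $F$ together:
$$\begin{aligned}
F&=V: & h_j&=p_j, & L&=1;\\
F&=R_\epsilon: & h_j&=\frac{(1+\epsilon)p_j^+-(1-\epsilon)p_j^-}{2\epsilon}, & L&=1/\epsilon .
\end{aligned}$$
Stars denote the limit-market versions. Let $\sigma^2=\sum_j\operatorname{Var}h_j^*$ and $\hat\sigma^2=\sum_j(h_j-\bar h)^2$, where $\bar h$ is the average of the $h_j$.

**Theorem 4 (Asymptotic normality).** *Assume IND and $L\bar v\sqrt n/\sigma\to0$. Then $(F-\mathbb EF)/\sigma\to Z$ in law and $\hat\sigma/\sigma\ge1-o_p(1)$. For i.i.d. items, $\hat\sigma/\sigma\to1$ in probability. If also $L\bar vn/\sigma\to0$, then $\mathbb EF$ may be replaced by $F^*$. Proof in Appendix C.2.*

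When $\sigma$ is of order $\bar v\sqrt t$, normality holds for $n=o(t/L^2)$, and centering at the limit market is valid for $n=o(\sqrt t/L)$. For fixed $n$, any window $\epsilon\gg t^{-1/2}$ suffices. Two extra equilibrium computations replace Hessian estimation.

**Corollary 2 (Linear Fisher markets).** *Consider an LFM with i.i.d. items of supply $1/t$, normalized so that $\sum_ib_i=1$ and $\mathbb Ev_i^j=1$. Outside an event of probability at most $ne^{-t/(8\bar v)}$, its log Nash social welfare satisfies*
$$\mathrm{NSW}-\mathrm{NSW}^*=\frac1t\sum_j(p_j^*-\mathbb Ep_j^*)-\frac\Gamma t,\qquad\Gamma\ge0,\quad\mathbb E\Gamma\le2n\bar v .$$
*If $\bar v$ is bounded, $\operatorname{Var}p_1^*$ is bounded away from zero and $n=o(\sqrt t)$, the normal interval based on the sample variance of prices is asymptotically exact. Proof in Appendix C.2.*

### 4.3 Minimax Optimality

Define
$$\mathcal R(V)=\sqrt t+n,\qquad\mathcal R(R_\epsilon)=\sqrt t+\min\{\sqrt{nt},\,n/\epsilon\}\quad(0\le\epsilon<1),$$
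with $n/0=\infty$.

**Theorem 5 (Minimax rates).** *Let $\bar v=1$, $n\le t$ and $F\in\{V,R_\epsilon\}$. Under IND, $\mathbb E|F-F^*|\le2\mathcal R(F)$. Conversely, for every $\eta>0$ there is $c_\eta>0$ such that every estimator $\hat F$ based on the budgets and all valuations satisfies*
$$\sup\ \mathbb E|\hat F-F^*|\ge c_\eta\,n^{-\eta}\,\mathcal R(F),$$
*where the supremum is over markets with $n$ buyers and $t$ i.i.d. items. Proof in Appendix C.3.*

So no debiasing method can move the threshold $n\approx\sqrt t$ for welfare by a polynomial factor.

## 5. Application: A/B Testing in First-Price Auction Platforms

Fix any sequence of items with potential values $v^j(0),v^j(1)\in[0,\bar v]^n$. We make no distributional assumption, so trends and serial dependence are allowed. Let $\pi\in(0,1)$.

**Step 1. Budget splitting.** The treatment arm receives budgets $\pi b$ and the control arm receives $(1-\pi)b$.

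**Step 2. Item randomization.** Each item independently joins the treatment arm with probability $\pi$, and otherwise joins the control arm. Each arm clears at its own FPPE. Unlike Liao and Kroer (2024a), we do not rescale supplies by the realized arm sizes.

Let $R(w)$ be the revenue of arm $w$ and $p_j$ the price of item $j$ in its arm. Define
$$\hat\Delta=\frac{R(1)}\pi-\frac{R(0)}{1-\pi},\qquad\hat s_\Delta^2=\sum_{j\text{ treated}}\frac{p_j^2}{\pi^2}+\sum_{j\text{ control}}\frac{p_j^2}{(1-\pi)^2}.$$
The *launch effect* $\Delta$ is the difference in revenue between treating all items and treating none, with full budgets. Define $\hat\Delta_\epsilon$ and $\Delta_\epsilon$ in the same way from windowed revenue. Put $\kappa=1/(\pi(1-\pi))$.

**Theorem 6 (Budget-split tests).**

1. *If $\kappa^2\bar v^2/\mathbb E\hat s_\Delta^2\to0$, then $\limsup\mathbb P(|\hat\Delta-\mathbb E\hat\Delta|>c\,\hat s_\Delta)\le\alpha(c)$.*
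2. *We have $|\mathbb E\hat\Delta-\Delta|\le\kappa\bar v\sqrt{3nt}$ and $|\mathbb E\hat\Delta_\epsilon-\Delta_\epsilon|\le\kappa\bar vn/\epsilon$.*
3. *Theorem 4 holds for $F=\hat\Delta_\epsilon$ and $F^*=\Delta_\epsilon$, with $L=\kappa/\epsilon$ and $h_j=h_j(1)/\pi-h_j(0)/(1-\pi)$. Here $h_j(w)$ is computed in arm $w$ and is zero for items in the other arm.*

*Proof in Appendix D.*

If $\pi=1/2$ and the treatment changes no values, then $\mathbb E\hat\Delta=0$ by symmetry. Part 1 therefore gives a valid test for any number of buyers. Parts 2 and 3 control the bias that arises because each arm is thinner than the launched market.

This bias can also be removed by design. Suppose two independent periods have the same item distributions and satisfy IND. Run one under treatment and one under control, each with full budgets. The revenue difference is then unbiased for the expected launch effect per period. The proof of Corollary 1 shows that the interval with half-width $c(\hat s(1)^2+\hat s(0)^2)^{1/2}$ has the guarantee of Theorem 2, again for any $n$.

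## 6. Conclusion

In first-price pacing markets, prices alone give valid error bars for revenue, however many buyers there are. The number of buyers matters when the target is the limit market, and we have identified its effect up to a factor $n^{o(1)}$.

Several questions remain. Theorem 2 is uniform, but we give no rate of convergence for it. We do not know whether a uniformly valid interval for unaveraged revenue can also attain the efficient width in smooth markets. Our lower bounds concern i.i.d. limit markets, and they do not settle the optimal error for the launch effect on a fixed item sequence. Finally, we study the hindsight equilibrium; online pacing algorithms need a separate analysis.

## Appendix A. Technical Lemmas

### A.1 Proof of Lemma 1

We use one property of the auction.

**(P)** Suppose $\beta\le\rho\beta'$ and $M=\{i:\beta_i=\rho\beta'_i\}$. On any item, and under any tie-breaking, the total payment of $M$ under $\beta$ is at least $\rho$ times its total payment under $\beta'$.

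Indeed, suppose $M$ pays something under $\beta'$, where the price is $p'>0$. Under $\beta$, its highest bid is $\rho p'$ and all buyers outside $M$ bid strictly less. So $M$ pays the whole price $\rho p'$.

Write $b(M)=\sum_{i\in M}b_i$. Suppose first that $\rho=\max_i\beta_i/\beta'_i>1$, with maximizing set $M$. Its members have $\beta'_i<1$, so they spend $b(M)$ in the primed market. By (P) they spend at least $\rho\,b(M)$ in the original market, which is impossible. Hence $\beta\le\beta'$.

Next let $\rho=\max_i\beta'_i/\beta_i$, with maximizing set $M$. If $\rho>1$, its members spend $b(M)$ in the original market. Applying (P) to the items other than $k$, with the roles exchanged, gives
$$b(M)\ge\rho\Big(b(M)-\sum_{i\in M}m_{ik}\Big).$$
Thus $1-1/\rho\le\sum_{i\in M}m_{ik}/b(M)\le\ell_k$, which proves part 1. The budget constraints give $\sum_k\ell_k\le n$.

For part 2, apply (P) with $\rho=1$. The buyers with $\beta_i=\beta'_i$ together pay at least as much in the original market as in the primed one. All other buyers have $\beta_i<1$ and pay their full budgets in the original market. So $R\ge R'$. Finally,
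$$R-R'=p_k-\sum_{j\ne k}(p'_j-p_j),$$
and each term of the sum is nonnegative by part 1. ∎

### A.2 An Isoperimetric Inequality

Let $X=(X_1,\dots,X_t)$ have independent coordinates. Write $\mathbb E_j$ and $\operatorname{Var}_j$ for the mean and variance over $X_j$ alone. The function $I=\varphi\circ\Phi^{-1}$ is concave on $[0,1]$, vanishes at the endpoints, and satisfies $I''=-1/I$.

**Lemma 2.** *Let $y=y(X)$ take values in $[\eta,1-\eta]$, with $\eta>0$, and change by at most $\theta$ when one coordinate is changed. With $K=1+\theta/\eta$,*
$$I(\mathbb Ey)\le\mathbb E\sqrt{I(y)^2+K\textstyle\sum_j\operatorname{Var}_jy}\ .$$

*Proof.* First let $Y$ have mean $\mu$ and take values in a closed interval $J\subset[\eta,1-\eta]$ of length at most $\theta$. For $u\in J$, concavity gives
$$\frac{I(\mu)}{I(u)}\le\max\Big\{\frac\mu u,\frac{1-\mu}{1-u}\Big\}\le K .$$
By Taylor's theorem, $I(\mu)-\mathbb EI(Y)\le\operatorname{Var}Y/(2\min_JI)$. Using $x^2-x'^2\le2x(x-x')$, we obtain
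$$I(\mu)^2\le(\mathbb EI(Y))^2+K\operatorname{Var}Y.\tag{1}$$

Now let $y_j=\mathbb E[y\mid X_1,\dots,X_j]$, which satisfies the same range and oscillation bounds as $y$. Let $U_j$ be the vector with entries $I(y_j)$ and $(K\operatorname{Var}_ky_j)^{1/2}$ for $k\le j$.

We have $y_{j-1}=\mathbb E_jy_j$, and $\operatorname{Var}_jy_j$ does not depend on $X_j$. For $k<j$, Minkowski's inequality gives $(\operatorname{Var}_ky_{j-1})^{1/2}\le\mathbb E_j(\operatorname{Var}_ky_j)^{1/2}$. Together with (1), this yields
$$\|U_{j-1}\|_2\le\|\mathbb E_jU_j\|_2\le\mathbb E_j\|U_j\|_2 .$$
Hence $I(\mathbb Ey)=\|U_0\|_2\le\mathbb E\|U_t\|_2$. ∎

### A.3 Functions Controlled by Prices

Suppose each coordinate space has a distinguished point $0$. Let $X^{-k}$ be $X$ with coordinate $k$ set to $0$, and put $D_kg=g(X)-g(X^{-k})$. Since $g(X^{-k})$ does not depend on $X_k$, the inequality of Efron and Stein (1981) gives
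$$\operatorname{Var}g\le\sum_k\mathbb E\operatorname{Var}_kg\le\sum_k\mathbb E(D_kg)^2.\tag{2}$$

**Lemma 3.** *Suppose that $f,q_1,\dots,q_t$ satisfy, at every configuration and for every $k$,*
$$|D_kf|\le q_k\le a,\qquad q_k(X^{-k})=0,\qquad\sum_{j\ne k}|D_kq_j|\le q_k.\tag{3}$$
*Let $Q=\sum_jq_j^2$ and $s^2=\mathbb EQ$. Along any sequence with $a/s\to0$, we have $Q/s^2\to1$ in $L^2$. Moreover $W=(f-\mathbb Ef)/s$ has variance at most one, and each weak limit point of $W$ is the law of $T(Z)$ for some $T\in\mathcal L$.*

*Proof.* **Step 1. Concentration of the squared prices.** By (3),
$$\sum_{j\ne k}|D_k(q_j^2)|\le2aq_k,\qquad|D_kQ|\le3aq_k .$$
So (2) gives $\operatorname{Var}Q\le9a^2s^2$.

We also need concentration of $G=\sum_j\mathbb E_jq_j^2$, whose terms refer to different configurations. The operators $P_j=1-\mathbb E_j$ are commuting orthogonal projections in $L^2$, and $Q-G=\sum_jP_jq_j^2$. For $j\ne k$,
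$$\langle P_jq_j^2,P_kq_k^2\rangle=\langle P_jP_kq_j^2,P_jP_kq_k^2\rangle\le\tfrac12\mathbb E(D_kq_j^2)^2+\tfrac12\mathbb E(D_jq_k^2)^2 .$$
Consequently,
$$\mathbb E(Q-G)^2\le\sum_j\mathbb Eq_j^4+\sum_k\mathbb E\Big(\sum_{j\ne k}|D_kq_j^2|\Big)^2\le5a^2s^2 .$$
Thus both $Q/s^2$ and $G/s^2$ tend to $1$ in $L^2$.

**Step 2. An inequality for the limit law.** By (2), $\operatorname{Var}W\le1$. Pass to a subsequence along which $W$ converges in law to $Y$. Uniform integrability gives $\mathbb EY=0$.

Put $\delta=a/s$. Let $g:\mathbb R\to[\eta,1-\eta]$ have bounded continuous first and second derivatives. Deleting or replacing one coordinate moves $W$ by at most $2\delta$. Comparing $g(W)$ with its value after deleting coordinate $j$, we get
$$\sum_j\operatorname{Var}_jg(W)\le\big(|g'(W)|+2\delta\|g''\|_\infty\big)^2\,G/s^2 .$$
Apply Lemma 2 to $g(W)$, with $\theta=2\delta\|g'\|_\infty$. Since $\delta\to0$ and $G/s^2\to1$ in $L^1$, the limit is
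$$I(\mathbb Eg(Y))\le\mathbb E\sqrt{I(g(Y))^2+g'(Y)^2}.\tag{4}$$
Applying (4) to $\eta+(1-2\eta)g$ and letting $\eta\downarrow0$ extends it to such functions $g$ with range in $[0,1]$.

**Step 3. The Lipschitz map.** Fix $\tau>0$ and $r\in\mathbb R$, and take $g(y)=\Phi((r-y)/\tau)$. Then $I(g(y))=\tau|g'(y)|=\varphi((r-y)/\tau)$. Let $F_\tau$ be the distribution function of $Y+\tau Z'$, where $Z'$ is an independent standard normal. Inequality (4) reads
$$I(F_\tau(r))\le\sqrt{1+\tau^2}\,F'_\tau(r).$$
So $\Phi^{-1}\circ F_\tau$ has derivative at least $(1+\tau^2)^{-1/2}$. Its inverse $T_\tau$ is increasing and $\sqrt{1+\tau^2}$-Lipschitz, and $T_\tau(Z)$ has the law of $Y+\tau Z'$.

Since $\mathbb ET_\tau(Z)=0$, the values $T_\tau(0)$ stay bounded as $\tau\downarrow0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a nondecreasing 1-Lipschitz function $T$. Then $T(Z)$ has the law of $Y$, so $T\in\mathcal L$. ∎

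## Appendix B. Proofs for Finite Markets

### B.1 Proof of Theorem 1

By Lemma 1, condition (3) holds with $X_j=v^j$, $f=R$, $q_j=p_j$ and $a=\bar v$. Lemma 3 and Slutsky's theorem prove part 1.

For part 2, first suppose $T$ has slope $0$ on disjoint intervals $[x_1,x'_1],\dots,[x_r,x'_r]$ of positive length, listed in increasing order, and slope $1$ elsewhere. Put $\mu=\sqrt t$, and for large $t$ let
$$N_i=\mu+x_i\sqrt\mu,\qquad N'_i=\mu+x'_i\sqrt\mu .$$
Define $u_1=1$, $B_0=0$, and for $1\le i\le r$,
$$B_i=u_iN_i,\qquad u_{i+1}=B_i/N'_i .$$
Then the $B_i$ increase, the $u_i$ decrease, and $u_{r+1}\to1$. Give buyer $i\le r$ the budget $B_i-B_{i-1}$, and give buyer $r+1$ the budget $t$. Each item has value vector $(u_1,\dots,u_{r+1})$ with probability $t^{-1/2}$ and is absent otherwise. Let $N$ be the number of items present, so that $(N-\mu)/\sqrt\mu\to Z$ in law.

All items present have a common price $p$. Buyers with $u_i>p$ spend their budgets, and buyers with $u_i<p$ spend nothing. It follows that
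$$R=u_iN\ \text{ for }N\in[N'_{i-1},N_i],\qquad R=B_i\ \text{ for }N\in[N_i,N'_i],$$
where $N'_0=0$ and $N_{r+1}=t$. Since $p\in[u_{r+1},1]$, we have $s^2\sim\mu$. As a function of $N$, revenue is continuous, with slope $0$ on the intervals $[N_i,N'_i]$ and slope $1-o(1)$ elsewhere. By uniform integrability, $(R-\mathbb ER)/s\to T(Z)$ in law.

Any $T\in\mathcal L$ is a locally uniform limit of functions of this form: approximate its increment on each cell of a fine grid by one flat piece and one piece of slope $1$. The common Lipschitz bound makes the centering constants converge as well. A diagonal argument completes the proof. ∎

### B.2 Proof of Theorem 2

The function $\psi(z)=\mathbb E(z-Z)_+=z+\mathbb E(Z-z)_+$ is strictly increasing, with $\psi(0)<1$ and $\psi(c)>c$. So $0<z_c<c$. For $T\in\mathcal L$,
$$T(z)=\mathbb E[T(z)-T(Z)]\le\psi(z),$$
and likewise $-T(-z)\le\psi(z)$.

Write $\{T\ge c\}=[y_1,\infty)$ and $\{T\le-c\}=(-\infty,-y_2]$, allowing infinite $y_i$. The preceding bounds give $y_1,y_2\ge z_c$, and the Lipschitz property gives $y_1+y_2\ge2c$. Since $\bar\Phi$ is decreasing, and convex on $[0,\infty)$, the sum $\bar\Phi(y_1)+\bar\Phi(y_2)$ is largest at $(z_c,2c-z_c)$. Thus $\mathbb P(|T(Z)|\ge c)\le\alpha(c)$. Theorem 1 and the portmanteau theorem prove the upper bound.

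For equality, take $y>z_c$, $e=\mathbb E(Z-y)_+$ and $T(z)=\min\{z,y\}+e$. Then $T\in\mathcal L$ and $T(y)=\psi(y)>c$, so
$$\mathbb P(|T(Z)|>c)=\bar\Phi(c-e)+\bar\Phi(c+e).$$
This tends to $\alpha(c)$ as $y\downarrow z_c$. Apply Theorem 1(2) and diagonalize. ∎

### B.3 Proof of Corollary 1

Apply Lemma 3 to $f=R^{\rm new}-R$ as a function of all $2t$ items, with each $q_j$ equal to the price of the item in its own market. Then $\mathbb Ef=0$ and $\mathbb EQ=2s^2$, while $\hat s/s\to1$ in probability. The bound in B.2 applies to every limit point. ∎

## Appendix C. Proofs for the Limit Market

### C.1 Proof of Theorem 3

Set $\Gamma=H(\beta^*)-V\ge0$. The stated expansion follows from $H(\beta^*)-V^*=\sum_j(p_j^*-\mathbb Ep_j^*)$. All quantities are integrable, because $\beta_i\ge\min\{1,b_i/(t\bar v)\}$.

**Step 1. The mean.** Let $\beta^{-j}$ be the multipliers with item $j$ deleted, and put $d_j=\max_i\beta_i^{-j}v_i^j-p_j$. Lemma 1 gives $0\le d_j\le\bar v\min\{1,\ell_j\}$. Hence
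$$\sum_jd_j\le n\bar v,\qquad\sum_jd_j^2\le n\bar v^2.\tag{5}$$
Let $\tilde v^1,\dots,\tilde v^t$ be an independent copy of the items. Since $V^*\le H^*(\beta)$ and $\beta\le\beta^{-j}$,
$$V^*\le\mathbb E\Big[\sum_j\max_i\beta_i^{-j}\tilde v_i^j-\sum_ib_i\log\beta_i\Big]=\mathbb EV+\mathbb E\sum_jd_j .$$
The equality holds because $\beta^{-j}$ is independent of $v^j$. Thus $\mathbb E\Gamma=V^*-\mathbb EV\le n\bar v$.

**Step 2. The prices.** Put $r_i=\beta_i^*/\beta_i$ and $y_j=\sum_im_{ij}r_i$. Then $0\le y_j\le p_j^*$, since $y_j$ is an average of bids under $\beta^*$. A buyer with unspent budget has $\beta_i=1$ and hence $r_i\le1$. Therefore $\sum_j(y_j-p_j)\ge\sum_ib_i(r_i-1)$, and
$$\Gamma=\sum_j(p_j^*-p_j)-\sum_ib_i\log r_i\ge A+B,$$
where
$$A=\sum_j(p_j^*-y_j),\qquad B=\sum_ib_i(r_i-1-\log r_i).$$

Clearly $\sum_j(p_j^*-y_j)^2\le\bar vA$. By Cauchy–Schwarz, $(y_j-p_j)^2\le p_j\sum_im_{ij}(r_i-1)^2$. If $m_{ij}>0$, then $p_j\max\{1,r_i\}=v_i^j\max\{\beta_i,\beta_i^*\}\le\bar v$. Hence
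$$\sum_j(y_j-p_j)^2\le\bar v\sum_ib_i\frac{(r_i-1)^2}{\max\{1,r_i\}}\le2\bar vB,$$
where the last step uses $r-1-\log r=\int_1^r(u-1)u^{-1}du$. It follows that
$$\sum_j(p_j-p_j^*)^2\le\bar v(\sqrt A+\sqrt{2B})^2\le3\bar v\,\Gamma .$$
Take expectations and use Step 1.

**Step 3. The variance.** Evaluating the objectives with and without item $j$ at each other's minimizers gives $p_j\le D_jV\le p_j+d_j$. So
$$|D_j\Gamma|=|p_j^*-D_jV|\le|p_j^*-p_j|+d_j .$$
By (2), (5) and Step 2, $\operatorname{Var}\Gamma\le(\sqrt3+1)^2n\bar v^2\le8n\bar v^2$. ∎

### C.2 Proofs of Theorem 4 and Corollary 2

Let $V^\lambda$ be the welfare under budgets $b/\lambda$. Then
$$\lambda V^\lambda=\min_\beta\Big\{\lambda\sum_j\max_i\beta_iv_i^j-\sum_ib_i\log\beta_i\Big\}$$
is concave in $\lambda$, with supergradient $R^\lambda$. Integrating gives
$$R_\epsilon=\frac{(1+\epsilon)V^{1+\epsilon}-(1-\epsilon)V^{1-\epsilon}}{2\epsilon},$$
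and the same identity holds in the limit market. Theorem 3 and the triangle inequality now give, for either choice of $F$,
$$F-F^*=\sum_j(h_j^*-\mathbb Eh_j^*)-\Gamma_F,$$
where
$$|h_j^*|\le L\bar v,\quad|\mathbb E\Gamma_F|\le Ln\bar v,\quad\operatorname{Var}\Gamma_F\le8L^2n\bar v^2,\quad\mathbb E\|h-h^*\|_2^2\le3L^2n\bar v^2.\tag{6}$$
The independent summands $\xi_j=h_j^*-\mathbb Eh_j^*$ are uniformly $o(\sigma)$. Lindeberg's theorem and (6) prove both normal limits.

Let $\Pi$ be the centering projection in $\mathbb R^t$. By (6), $\hat\sigma=\|\Pi h^*\|_2+o_p(\sigma)$. Chebyshev's inequality gives $\|\xi\|_2^2/\sigma^2\to1$ in probability. The difference $\|\xi\|_2^2-\|\Pi\xi\|_2^2$ is nonnegative and has mean $\sigma^2/t\le L^2\bar v^2=o(\sigma^2)$. So $\|\Pi\xi\|_2/\sigma\to1$ in probability.

If $\Pi\mathbb Eh^*=0$, as it is for i.i.d. items, then $\hat\sigma/\sigma\to1$ in probability. Otherwise let $u$ be the unit vector along $\Pi\mathbb Eh^*$. Then
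$$\|\Pi h^*\|_2^2\ge\|\Pi\xi\|_2^2-\langle u,\xi\rangle^2,\qquad\mathbb E\langle u,\xi\rangle^2\le L^2\bar v^2=o(\sigma^2).$$
This proves Theorem 4.

For Corollary 2, rescale to unit supplies and budgets $tb$. LFM prices then sum to $t$, so $\beta_i\sum_jv_i^j\le t$. Likewise $\beta_i^*\le1$. By the multiplicative Chernoff bound, $\sum_jv_i^j\ge t/2$ for all $i$ outside an event of probability at most $ne^{-t/(8\bar v)}$. Outside this event $\beta\le2$. The LFM program then agrees, up to an additive constant, with the FPPE program for values $2v$ in the variable $\beta/2$, and the prices coincide. The same is true in the limit market. Apply Theorems 3 and 4 to this FPPE. ∎

### C.3 Proof of Theorem 5

**Upper bounds.** Theorem 3 gives $\mathbb E|V-V^*|\le\sqrt t+n$. By Lemma 1 and (2), each $R^\lambda$ has variance at most $t$. By Cauchy–Schwarz and Theorem 3, its bias is at most $\sqrt{3nt}$. Both bounds pass to the average $R_\epsilon$, whose bias is also at most $n/\epsilon$ by (6).

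**Lower bounds.** With all budgets equal to $2t$, let each item be worth $1$ to the first buyer with probability $\rho$ and be absent otherwise. Then $F^*=t\rho$, and estimating a Bernoulli mean gives a lower bound of order $\sqrt t$.

For the remaining term, fix an integer $k\ge\max\{2,2/\eta\}$, and put
$$\mu=t/n,\qquad\delta=\frac{n^{-1/k}}{8k\sqrt\mu}.$$
Each item picks a buyer $i$ uniformly at random. With probability $\rho_i$ it is worth $1$ to that buyer alone, and otherwise it is absent. All budgets equal $b_0$, where $b_0=\mu/2$ for $V$ and $b_0=(1+\epsilon)\mu/2$ for $R_\epsilon$.

The limit market separates across buyers, so $F^*=\sum_i\Psi(\mu\rho_i)$, where
$$\Psi(x)=\min_{0<\beta\le1}(\beta x-b_0\log\beta)\quad\text{or}\quad\Psi(x)=\frac1{2\epsilon}\int_{1-\epsilon}^{1+\epsilon}\min\{x,b_0/\lambda\}\,d\lambda .$$
For $\epsilon=0$ the second expression means $\min\{x,b_0\}$. In each case $\Psi$ is 1-Lipschitz, and $\Psi(x)=x$ for $x\le\mu/2$.

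Let $d=x-\Psi(x)$ at $x=\mu(1/2+\delta)$. For $V$,
$$d=\tfrac\mu2\big(2\delta-\log(1+2\delta)\big)\ge\mu\delta^2/2 .$$
For $R_\epsilon$, the deficit $x-\min\{x,b_0/\lambda\}$ is at least $\mu\delta/2$ whenever $\lambda\ge(1+\epsilon)/(1+\delta)$. These $\lambda$ fill a fraction at least $\min\{1,0.4\,\delta/\epsilon\}$ of the window, so $d\ge\frac\mu5\min\{\delta,\delta^2/\epsilon\}$.

*Two priors.* Consider the points $\frac12+(1-l)\delta\in[\frac14,\frac34]$ for $l=0,\dots,k$. Let $\nu_0$ and $\nu_1$ put mass $2^{1-k}\binom kl$ on the points with even and odd $l$, respectively. Draw the $\rho_i$ independently from one of these two priors. The priors have the same mean, and $\Psi(\mu\rho)=\mu\rho$ at every point except $l=0$. So the prior means of $F^*$ differ by
$$\Lambda=2^{1-k}nd\ge c_k\,n^{-2/k}\big(\mathcal R(F)-\sqrt t\big),$$
where $c_k>0$ depends only on $k$. Under either prior, $\operatorname{Var}F^*\le n(\mu k\delta)^2\le t/64$.

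*The priors are hard to distinguish.* Reveal the buyer picked by every item, including absent items. Given these picks, buyer $i$ contributes $M_i$ Bernoulli trials, independently of the other buyers. Let $P_\rho$ be the law of $M$ such trials $y_1,\dots,y_M$. Then
$$\frac{\partial_\rho^kP_\rho}{P_\rho}=k!\sum_{|S|=k}\prod_{j\in S}\frac{y_j-\rho}{\rho(1-\rho)} .$$
The products are orthogonal under $P_\rho$, so $\|\partial_\rho^kP_\rho\|_1\le4^kk!\binom Mk^{1/2}$ for $\rho\in[\frac14,\frac34]$.

The difference of the two mixtures of $P_\rho$ is $2^{1-k}$ times a $k$th finite difference with step $\delta$. Also $\mathbb E\binom{M_i}k\le\mu^k/k!$. Summing over buyers, the total variation distance between the two data laws is at most
$$n\,2^{-k}\delta^k\,4^k\sqrt{k!\,\mu^k}\le n\big(2\delta\sqrt{k\mu}\big)^k\le1/16 .$$

*Conclusion.* If $\Lambda\ge2\sqrt t$, Chebyshev's inequality places $F^*$ within $\Lambda/4$ of its prior mean with probability at least $15/16$ under each prior. On that event, an estimate with error below $\Lambda/4$ identifies the prior. So the two probabilities of an error of at least $\Lambda/4$ sum to at least $13/16$, and the maximal risk is at least $\Lambda/10$. If $\Lambda<2\sqrt t$, the first lower bound is already at least a constant times $\Lambda$. Combining the two bounds proves the theorem. ∎

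## Appendix D. Proof of Theorem 6

Let $X_j$ be the pair of value vectors that item $j$ supplies to the two arms. It equals $(v^j(1),0)$ with probability $\pi$ and $(0,v^j(0))$ otherwise. The $X_j$ are independent, and we take $(0,0)$ as the distinguished point. Write $p_j(w)$ for the price in arm $w$.

By Lemma 1 and the triangle inequality, condition (3) holds with
$$f=\hat\Delta,\qquad q_j=\frac{p_j(1)}\pi+\frac{p_j(0)}{1-\pi},\qquad a=\kappa\bar v .$$
At most one of the two prices of an item is nonzero, so $Q=\hat s_\Delta^2$. Lemma 3 and the bound in B.2 prove part 1.

The expected EG objective of the treatment arm is
$$\pi\Big(\sum_j\max_i\beta_iv_i^j(1)-\sum_ib_i\log\beta_i\Big).$$
This is $\pi$ times the objective of the market in which every item is treated and budgets are full. The same holds for the control arm with $1-\pi$ in place of $\pi$, and for every budget level $b/\lambda$. Hence the limit-market versions of $\hat\Delta$ and $\hat\Delta_\epsilon$ are exactly $\Delta$ and $\Delta_\epsilon$.

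Apply Theorem 3 and (6) to each arm, and note that $1/\pi+1/(1-\pi)=\kappa$. This proves part 2, and it shows that (6) holds for $\hat\Delta_\epsilon$ with $L=\kappa/\epsilon$. Each $h_j^*$ is a function of $X_j$ alone, so the proof of Theorem 4 applies and gives part 3. ∎
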